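\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Gravity in the Einstein-Gauss-Bonnet Theory on a Brane with Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find in closed form the short-distance graviton propagator of a
Randall-Sundrum brane with a bulk Gauss-Bonnet term, on a background with
arbitrary matter. From the exchange amplitude we derive a necessary and
sufficient condition for the absence of short-distance ghosts and gradient
instabilities. It requires the extrinsic curvature, multiplied by the
Gauss-Bonnet coefficient, to be a Lorentzian metric. For a single brane with
positive coefficient in an anti-de Sitter bulk of curvature scale $k$, it
reduces to two explicit inequalities. An expanding brane obeying the null
energy condition satisfies them if and only if $\ddot a/a>-k^2$. When
$\ddot a/a<-k^2$, we prove from the exact five-dimensional tensor equations
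that the Green's function grows exponentially with the wave number, so the
linearized theory is ill-posed. The radiation era therefore has a maximal
density, which lies between one third of the brane tension and three times
the tension. In particular, the Gauss-Bonnet regime $H^2\propto\rho^{2/3}$
cannot be radiation dominated. We also obtain the bending of light at finite
density and a bound on the pressure in static stars.
\end{abstract}

\maketitle

\section{Introduction}

In the Randall-Sundrum (RS) model \cite{RS2}, a brane of positive tension in
$AdS_5$ carries four-dimensional gravity at long distances. The correct
tensor structure appears once the bending of the brane is included
\cite{GT,GKR}. The Gauss-Bonnet term can be added to the bulk without raising
the order of the field equations, which gives the Einstein-Gauss-Bonnet (EGB)
theory. Kim and Lee \cite{KL} computed the graviton propagator of this theory
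around the flat, empty brane. From the exchange amplitude they derived a
ghost-free condition on the Gauss-Bonnet coefficient $\alpha$ and a
prediction for the bending of light.

The flat brane is now well understood. The preprint of Ref.~\cite{KL} has the
factor $1-12\alpha k^2$ in front of the normal derivative in the boundary
condition. It concludes that $\alpha\le0$ and that light bending is modified
at long distances. The covariant junction conditions \cite{Davis,GW} give
$1-4\alpha k^2$ instead. With them, Deruelle and Sasaki \cite{DS} obtained
the potentials at all distances, with Einstein gravity at long distances and
a scalar-tensor theory at short ones. The brane of positive tension is
healthy for $0\le4\alpha k^2<1$ \cite{CD,Davis2}. Linearized gravity has also
been solved on de Sitter branes \cite{MS,DLMS}, and the tensor modes have
been treated there with an induced curvature term \cite{BLIC}.

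All these branes are maximally symmetric, so their background matter is a
pure tension. The closest work on branes with real matter is that of
Kobayashi and Minamitsuji \cite{KM}. They derived the junction conditions for
scalar perturbations of a Friedmann brane and reduced them to closed systems
in the low and high energy limits. To our knowledge, neither a propagator nor
a ghost-free condition is available for a general background. This matters
because applications use the theory at high density. An example is the
freeze-out of dark matter in a radiation era with $H^2\propto\rho^{2/3}$
\cite{Okada}.

In this paper we remove the assumption of symmetry and find that the vacuum
condition on $\alpha$ is not sufficient. Our results are the following.
\begin{enumerate}
\item The short-distance exchange amplitude on any background is
Eq.~(\ref{amp}). Its poles are the zeros of a quadratic form $N(p)$ and a
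quartic form $Q(p)$.
\item There are no short-distance ghosts or gradient instabilities if and
only if $N$ and $Q$ have the signs given in Theorem~1. For an $AdS_5$ bulk,
Theorem~2 states the condition in terms of the principal curvatures.
\item On a Friedmann brane the condition is a sharp bound on the density.
Theorem~3 shows, without a short-distance approximation, that the tensor
Green's function is bounded uniformly in the wave number below the bound and
grows exponentially with it above the bound.
\end{enumerate}

The method of characteristics is standard for the bulk EGB equations
\cite{Izumi,RTW}. Here we apply it to the junction conditions, whose
characteristics are nontrivial even when the bulk is exactly $AdS_5$. A
factorization into a quadratic and a quartic form was found by Reall in
four-dimensional scalar-tensor theories \cite{Reall}. The dependence of the
kinetic term of the bending mode on the extrinsic curvature is familiar from
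induced gravity \cite{LPR,NR}.

Sec.~II sets up the equations. We solve them in Sec.~III and derive the
ghost-free condition in Sec.~IV. Sec.~V treats the expanding brane, and
Sec.~VI the bending of light and static stars. We conclude in Sec.~VII. Two
calculations are placed in the appendices.

\section{The Einstein-Gauss-Bonnet theory in a background with matter}

The action is
\begin{equation}
S=\frac1{2\kappa^2}\int d^5x\sqrt{-g}\,(R-2\Lambda+\alpha{\cal L}_{GB})
+\int d^4x\sqrt{-\gamma}\,({\cal L}_m-\sigma),
\end{equation}
together with the usual surface term, and we impose $Z_2$ symmetry. In the
notation of Ref.~\cite{KL}, $\kappa^2=M^{-3}$ and our $\alpha$ is
$\alpha/M^2$. We take $\alpha\ne0$ and write
\begin{equation}
\Lambda=-6k^2+12\alpha k^4,\qquad \bar\alpha=4\alpha k^2,\qquad
Z=1-\bar\alpha .
\end{equation}
The linearized bulk equations around $AdS_5$ are those of Einstein gravity
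multiplied by $Z$ \cite{KL,DS}. We assume $Z>0$, so that bulk gravitons are
not ghosts.

Greek indices and the indices $a,\dots,h$ are tangent to the brane. The unit
normal $n$ points out of the bulk, and $K_{\mu\nu}=\nabla_\mu n_\nu$. The RS
brane has $K_{\mu\nu}=k\gamma_{\mu\nu}$. We denote the intrinsic curvature by
$R^{ef}{}_{bc}$. The tangential part of the bulk curvature is
\begin{equation}
\bar R^{ef}{}_{bc}=R^{ef}{}_{bc}-K^e_bK^f_c+K^e_cK^f_b .\label{gauss}
\end{equation}
Generalized Kronecker symbols are determinants, e.g.
$\delta^{ab}_{cd}=\delta^a_c\delta^b_d-\delta^a_d\delta^b_c$. The junction
condition \cite{Davis,GW} and the $nn$ component of the bulk equations are
\begin{align}
\delta^{\mu a}_{\nu b}K^b_a+\alpha\,\delta^{\mu abc}_{\nu def}K^d_a
\Big(R^{ef}{}_{bc}-\frac23K^e_bK^f_c\Big)
&=\frac{\kappa^2}2(\sigma\delta^\mu_\nu-S^\mu_\nu),\label{junc}\\
\delta^{ab}_{ef}\bar R^{ef}{}_{ab}
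+\frac\alpha2\,\delta^{abcd}_{efgh}\bar R^{ef}{}_{ab}\bar R^{gh}{}_{cd}
&=4\Lambda ,\label{ham}
\end{align}
where $S_{\mu\nu}$ is the stress tensor of the matter on the brane. The flat
brane requires $\kappa^2\sigma=2k(3-\bar\alpha)$.

Define
\begin{equation}
{\cal Z}^{ab}_{ef}=\delta^{ab}_{ef}
+\alpha\,\delta^{abcd}_{efgh}\bar R^{gh}{}_{cd}.
\end{equation}
Where the bulk Weyl tensor vanishes,
$\bar R^{gh}{}_{cd}=-k^2\delta^{gh}_{cd}$ and
${\cal Z}^{ab}_{ef}=Z\delta^{ab}_{ef}$. Varying Eqs.~(\ref{junc}) and
(\ref{ham}) and using Eq.~(\ref{gauss}), we obtain on any background
\begin{align}
{\cal Z}^{\mu a}_{\nu b}\,\delta K^b_a
+\alpha\,\delta^{\mu abc}_{\nu def}K^d_a\,\delta R^{ef}{}_{bc}
&=-\frac{\kappa^2}2T^\mu_\nu ,\label{linj}\\
{\cal Z}^{ab}_{ef}\big(\delta R^{ef}{}_{ab}-4K^e_a\,\delta K^f_b\big)&=0,
\label{linh}
\end{align}
with $T^\mu_\nu=\delta S^\mu_\nu$. These equations are exact at linear order.

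We now take the short-distance limit. Let $\hat h_{\mu\nu}$ be the tangential
part of the bulk metric perturbation, and let $\xi$ be the displacement of
the brane along $n$. We consider waves of small wavelength $\varepsilon$ for
which, in some gauge, the bulk perturbation and $\xi$ are of order one and
each derivative costs at most $1/\varepsilon$. The induced metric and the
extrinsic curvature change by
\begin{equation}
h_{\mu\nu}=\hat h_{\mu\nu}+2\xi K_{\mu\nu},\qquad
\delta K_{\mu\nu}=-\partial_\mu\partial_\nu\xi+O(\varepsilon^{-1}).
\end{equation}
The normal derivative of $\hat h$ is thus subleading, and
Eqs.~(\ref{linj}) and (\ref{linh}) close on the brane at order
$\varepsilon^{-2}$. We treat $T_{\mu\nu}$ as a prescribed conserved source.
The response of a minimally coupled fluid or scalar field to $h_{\mu\nu}$ is
of order $\varepsilon^0$ away from its own sound cone, and does not enter.

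Freeze the background at a point $x_0$ and take all perturbations
proportional to $e^{ip\cdot x}$. Then
$\delta R^{ef}{}_{bc}=2p^{[e}p_{[b}h^{f]}_{c]}$ and
$\delta K_{\mu\nu}=p_\mu p_\nu\xi$. With
\begin{equation}
\Theta^\mu_\nu={\cal Z}^{\mu a}_{\nu b}\,p_ap^b,\qquad
(Eh)^\mu_\nu=\delta^{\mu abc}_{\nu def}K^d_a\,p_bp^e\,h^f_c ,
\end{equation}
the equations become
\begin{align}
2\alpha\,(Eh)^{\mu\nu}+\Theta^{\mu\nu}\xi&=-\frac{\kappa^2}2T^{\mu\nu},
\label{sys1}\\
\Theta\cdot h-2(\Theta\cdot K)\,\xi&=-\frac{\kappa^2}2j .\label{sys2}
\end{align}
A dot denotes full contraction. The system is symmetric. We have added a
formal source $j$ for $\xi$ so that every mode can be excited; matter on the
brane has $j=0$. Where the Weyl tensor vanishes,
\begin{equation}
\Theta^{\mu\nu}=Z(p^2\gamma^{\mu\nu}-p^\mu p^\nu).\label{thetaads}
\end{equation}

Every short wave of the type described obeys this system. Conversely,
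Appendix~A shows that its solutions with $j=0$, in particular the growing
ones, extend into the bulk when the Weyl tensor at $x_0$ vanishes or is
sufficiently small. We do not prove the converse for a large Weyl tensor. In
that case our statements refer to the brane system (\ref{sys1}),
(\ref{sys2}).

\section{Green's function}

Let $W$ be the three-dimensional space of vectors annihilated by $p_\mu$. The
gauge-invariant part of $h_{\mu\nu}$ is its restriction to $W$. The tensors
$T^{\mu\nu}$, $\Theta^{\mu\nu}$ and $(Eh)^{\mu\nu}$ are all conserved, so they
are symmetric tensors built from $W$. We therefore have seven equations for
seven unknowns.

Introduce the quadratic form of the adjugate matrix of $K^\mu_\nu$,
\begin{equation}
N(p)=\frac16\,\delta^{\mu abc}_{\nu def}\,p_\mu p^\nu K^d_aK^e_bK^f_c
=\det(K^a_b)\,(K^{-1})^{\mu\nu}p_\mu p_\nu ,\label{N}
\end{equation}
where the last expression applies when $K$ is invertible. For conserved
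tensors define
\begin{equation}
\langle J,J'\rangle=J^{\mu\nu}J'^{ab}K_{\mu a}K_{\nu b}
-\frac12(J\cdot K)(J'\cdot K).\label{bracket}
\end{equation}

To invert $E$, write
$\delta^{\mu abc}_{\nu def}=-\epsilon^{\mu abc}\epsilon_{\nu def}$. The tensor
$\epsilon^{\mu abc}p_b$ is a volume element on $W$. Choose a basis of $W$ in
which it has unit components, and let $\mathsf K$ and $\mathsf h$ be the
$3\times3$ matrices of $K_{\mu\nu}$ and $h_{\mu\nu}$ in this basis. Then
$N=-\det\mathsf K$, and $-Eh$ is the derivative of the adjugate of
$\mathsf K$ in the direction $\mathsf h$:
\begin{equation}
Eh=N\big[\mathsf K^{-1}\,{\rm tr}(\mathsf K^{-1}\mathsf h)
-\mathsf K^{-1}\mathsf h\,\mathsf K^{-1}\big].\label{Eform}
\end{equation}
If $Eh=J$, the trace gives
$J\cdot K=2N\,{\rm tr}(\mathsf K^{-1}\mathsf h)$. Substituting this back, we
find that for every conserved $J'$
\begin{equation}
J'\cdot h=-\frac{\langle J',J\rangle}{N}.\label{Einv}
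\end{equation}
This is the propagator of four-dimensional Einstein gravity, with the metric
replaced by the extrinsic curvature.

Equation~(\ref{sys1}) now gives
\begin{equation}
J'\cdot h=\frac1{2\alpha N}\Big\langle J',\frac{\kappa^2}2T+\xi\Theta\Big\rangle .
\label{hsol}
\end{equation}
Taking $J'=\Theta$ and using Eq.~(\ref{sys2}), we obtain the brane bending,
\begin{equation}
\xi=\kappa^2\,\frac{\langle\Theta,T\rangle+2\alpha Nj}{Q},\qquad
Q(p)=8\alpha N\,(\Theta\cdot K)-2\langle\Theta,\Theta\rangle .\label{Q}
\end{equation}
Equations~(\ref{hsol}) and (\ref{Q}) are the Green's function. The amplitude
for one exchange, ${\cal A}=T^*\cdot h+j^*\xi$, is
\begin{equation}
{\cal A}=\frac{\kappa^2}{4\alpha N}\left[\langle T^*,T\rangle
+\frac{2\,\big|\langle\Theta,T\rangle+2\alpha Nj\big|^2}{Q}\right].
\label{amp}
\end{equation}

For diagonal $\mathsf K$ one sees from Eq.~(\ref{Eform}) that
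$\det E\propto N^2$, and the same holds in general by covariance. Eliminating
$h$ leaves the coefficient $-Q/4\alpha N$ for $\xi$. The determinant of the
system is therefore proportional to the sextic $NQ$. It describes three
degrees of freedom.

As a check, take $K_{\mu\nu}=k\gamma_{\mu\nu}$ and $j=0$. Then $N=k^3p^2$,
$Q=3Z(1+\bar\alpha)k^2p^4$ and
$\langle\Theta,T\rangle=-\frac12Zk^2p^2T^\mu_\mu$, so that
\begin{equation}
{\cal A}=\frac{\kappa^2}{4\alpha k\,p^2}\left[T^*_{\mu\nu}T^{\mu\nu}
-\frac{1+2\bar\alpha}{3(1+\bar\alpha)}|T^\mu_\mu|^2\right].
\end{equation}
The corresponding Newton constant is $(2+\bar\alpha)/3\bar\alpha$ times the
long-distance value $\kappa^2k/8\pi(1+\bar\alpha)$. This agrees with the
short-distance limit of the exact solution \cite{DS}.

\section{Ghost-free condition}

Choose a frame at $x_0$ and write $p_\mu=(-\omega,{\bf q})$. For a form such
as $N$, let $N(e)$ be its value on $e=(1,{\bf 0})$ and $N({\bf q})$ its value
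on $(0,{\bf q})$. We call the background \emph{stable} at $x_0$ in this frame
if two conditions hold for every real ${\bf q}\ne0$.
\begin{enumerate}
\item[(a)] $NQ$ has degree six in $\omega$, and its roots are real and
nonzero.
\item[(b)] For all sources analytic in $\omega$ near a root $\omega_n$, we
have ${\cal A}=R_n/(\omega_n^2-\omega^2)+O(1)$ with $R_n\ge0$.
\end{enumerate}
Condition (a) excludes gradient instabilities and vanishing kinetic terms.
Condition (b) excludes ghosts, and is the positivity test of
Ref.~\cite{KL}. Like the positivity of energy, the definition refers to a
time direction.

\medskip\noindent{\bf Theorem 1.} \emph{The background is stable at $x_0$ if
and only if, for all ${\bf q}\ne0$,}
\begin{equation}
\alpha N(e)<0<\alpha N({\bf q}),\qquad Q(e)>0,\qquad Q({\bf q})>0 .
\label{crit}
\end{equation}
\emph{The conditions on $N$ say that $\alpha K_{\mu\nu}$ is a metric of
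signature $(-+++)$, for which the surfaces of constant $t$ are spacelike and
$\partial_t$ is timelike.}

\medskip\noindent\emph{Proof.} We begin with an observation. Suppose that
$N(e)$ and $N({\bf q})$ have opposite signs for all ${\bf q}\ne0$. Then the
form $N$ is nondegenerate and Lorentzian up to an overall sign. Hence $K$ is
invertible. The mixed adjugate matrix has positive determinant, equal to
$(\det K^a_b)^3$. By Eq.~(\ref{N}), $N$ is then a positive multiple of the
form $K^{-1}$. This gives the last statement of the theorem; its converse is
immediate from Eq.~(\ref{N}).

For fixed ${\bf q}$, $N$ has simple roots $\omega_-<0<\omega_+$. At these
roots $W$ is a null hyperplane of $K$, so in a suitable basis
$\mathsf K=\pm\,{\rm diag}(0,1,1)$. In this basis
\begin{equation}
\langle J^*,J\rangle=\tfrac12|J^{22}-J^{33}|^2+2|J^{23}|^2\ge0
\qquad(\omega=\omega_\pm).\label{pos}
\end{equation}
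In particular $Q(\omega_\pm)=-2\langle\Theta,\Theta\rangle\le0$. With
$F=Q/\alpha N$, the amplitude is
\begin{equation}
{\cal A}=\frac{\kappa^2\langle T^*,T\rangle}{4\alpha N}
+\frac{\kappa^2}{2F}\left|\frac{\langle\Theta,T\rangle}{\alpha N}+2j\right|^2 .
\label{ampF}
\end{equation}

\emph{Sufficiency.} Assume (\ref{crit}). Then $F(0)>0$, and $F\to-\infty$ as
$\omega\to\pm\infty$. If $\omega_+$ is a pole of $F$, then $Q(\omega_+)<0$.
In that case $F\to-\infty$ just below $\omega_+$ and $F\to+\infty$ just above
it, so $F$ has a zero in $(0,\omega_+)$ and another in $(\omega_+,\infty)$.
If $\omega_+$ is not a pole, $F$ has at least one positive zero. The negative
axis is treated in the same way.

The number of zeros of $F$ is two plus the number of its poles, so we have
found all of them. They are real, simple and nonzero, which proves (a). At
each zero, $F$ changes from positive to negative as $|\omega|$ increases.
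Hence the poles of $1/F$ have $R_n>0$.

It remains to examine $\omega_\pm$. If $\langle\Theta,\Theta\rangle>0$ there,
the bracket in Eq.~(\ref{amp}) tends to
\begin{equation}
\langle T^*,T\rangle-\frac{|\langle\Theta,T\rangle|^2}{\langle\Theta,\Theta\rangle},
\end{equation}
which is nonnegative by Eq.~(\ref{pos}) and the Schwarz inequality. If
$\langle\Theta,\Theta\rangle=0$, the same inequality gives
$\langle\Theta,T\rangle=0$ at that root. Then $\langle\Theta,T\rangle/N$ is
regular, and each term of Eq.~(\ref{ampF}) has at most a simple pole with
$R_n\ge0$. This proves (b).

\emph{Necessity.} By (a), $N(e)\ne0$ and $N({\bf q})\ne0$ for all
${\bf q}\ne0$, so $N({\bf q})$ has a fixed sign. Choose ${\bf q}\ne0$ for
which $N$ has no term linear in $\omega$. The roots are real only if $N(e)$
has the opposite sign. The observation above therefore applies.

The form (\ref{pos}) has rank two. We can thus choose $T$ with
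$\langle\Theta,T\rangle=0$ and $\langle T^*,T\rangle>0$ at $\omega_+$. The
source $j=-\langle\Theta,T\rangle/2\alpha N$ is regular there and removes the
second term of Eq.~(\ref{ampF}). Condition (b) then gives
$\alpha N({\bf q})>0$.

Finally take $T=0$ and $j=1$. By (a) and (b),
\begin{equation}
\frac{2\kappa^2\alpha N}{Q}=\sum_n\frac{R_n}{2\omega_n(\omega_n-\omega)},
\end{equation}
where the $R_n$ are nonnegative and not all zero. At $\omega=0$ the right
side is positive, so $Q({\bf q})>0$. At large $\omega$ its $\omega^{-2}$
coefficient is $-\frac12\sum R_n<0$, so $Q(e)>0$. $\square$

\medskip
One consequence is independent of the frame: a brane is unstable wherever
$\alpha K_{\mu\nu}$ does not have signature $(-+++)$.

In an $AdS_5$ bulk the condition on all directions ${\bf q}$ can be reduced to
finitely many inequalities. Define the symmetric polynomial
\begin{equation}
D(x,y,z)=Z\,(2xy+2yz+2zx-x^2-y^2-z^2)+8\alpha\,xyz\,(x+y+z).
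\end{equation}

\medskip\noindent{\bf Theorem 2.} \emph{Let the bulk Weyl tensor vanish at
$x_0$, and let $K^\mu_\nu={\rm diag}(K_0,K_1,K_2,K_3)$ in an orthonormal
frame. The background is stable in this frame if and only if $\alpha K_\mu>0$
for all $\mu$ and $D>0$ on each of the four triples of principal curvatures.
For $\alpha>0$, order the principal curvatures as
$\lambda_1\ge\lambda_2\ge\lambda_3\ge\lambda_4$. The condition is then}
\begin{equation}
\lambda_4>0,\qquad D(\lambda_1,\lambda_3,\lambda_4)>0 .\label{two}
\end{equation}

\noindent\emph{Proof.} We have
\begin{equation}
N=-K_1K_2K_3\,\omega^2+K_0\,(K_2K_3q_1^2+K_3K_1q_2^2+K_1K_2q_3^2).
\end{equation}
The conditions on $N$ in (\ref{crit}) are therefore equivalent to
$\alpha K_\mu>0$. For $p^2=\pm1$, Eq.~(\ref{thetaads}) shows that $\Theta$ is
$\pm Z$ times the projector on $W$. Let $x,y,z$ be the eigenvalues of $K$
projected on $W$. Then $N=\pm xyz$, $\Theta\cdot K=\pm Z(x+y+z)$, and
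\begin{equation}
Q=Z\,D(x,y,z).
\end{equation}
The four coordinate axes give the four triples, which proves necessity.

For $p=e$ the eigenvalues are $K_1,K_2,K_3$. For a unit spatial ${\bf q}$ they
are $K_0,n_1,n_2$. If we label the axes so that $K_1\ge K_2\ge K_3$, Cauchy
interlacing gives $K_1\ge n_1\ge K_2\ge n_2\ge K_3$.

Let $\alpha>0$ and order the eigenvalues as $x\ge y\ge z>0$. Interlacing
implies $x\le\lambda_1$, $y\ge\lambda_3$ and $z\ge\lambda_4$. In this ordered
region
\begin{align}
\frac{\partial(D/x^2)}{\partial(1/x)}
&=2Z\Big[y+z-\frac{(y-z)^2}x\Big]+8\alpha yz(y+z)>0,\\
\frac{\partial D}{\partial y}&=2Z(x+z-y)+8\alpha xz(x+2y+z)>0,
\end{align}
and likewise $\partial D/\partial z>0$. Raise $x$ to $\lambda_1$, lower $z$ to
$\lambda_4$, and then lower $y$ to $\lambda_3$. No step increases $D/x^2$.
Hence (\ref{two}) implies $Q>0$ in all the required directions.

Let $\alpha<0$. The coefficient of $x^2$ in $D$ is $8\alpha yz-Z<0$, so $D$ is
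concave in each variable separately. The minimum of $D(K_0,n_1,n_2)$ over the
interlacing rectangle is therefore attained at a corner. Three corners are
triples of principal curvatures. At the fourth, concavity shows that
$D(K_0,K_2,K_2)$ is at least the smaller of $D(K_0,K_1,K_2)$ and
$D(K_0,K_3,K_2)$. $\square$

\medskip
For the flat RS brane, Theorem~2 returns the known condition $\alpha>0$. With
matter, the second inequality in (\ref{two}) is independent of the first. For
example, if $\lambda_2=\lambda_3=\lambda_4$ and $8\alpha\lambda_4^2<Z$, it
fails for large $\lambda_1$. The principal curvatures are related to the
density $\rho$ and the pressures $P_i$ by Eq.~(\ref{junc}):
\begin{align}
\tfrac12\kappa^2(\sigma+\rho)&=Z(K_1+K_2+K_3)+8\alpha K_1K_2K_3,\label{rho}\\
\tfrac12\kappa^2(\sigma-P_1)&=Z(K_0+K_2+K_3)+8\alpha K_0K_2K_3,\label{press}
\end{align}
and similarly for $P_2$ and $P_3$.

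\section{Solutions on an expanding brane}

From now on we take $0<\bar\alpha<1$ and $\kappa^2\sigma=2k(3-\bar\alpha)$.
The bulk is the region $z\ge z_b(\tau)$ of
\begin{equation}
ds^2=\frac1{k^2z^2}(-d\tau^2+dz^2+d{\bf x}^2).
\end{equation}
The scale factor is $a=1/kz_b$. Let $t$ be the proper time on the brane and
$H=\dot a/a$. The velocity and the normal of the brane are
\begin{equation}
u=z_b(A\partial_\tau-H\partial_z),\qquad
n=z_b(H\partial_\tau-A\partial_z),\qquad A=\sqrt{k^2+H^2}.\label{un}
\end{equation}
The extrinsic curvature is $K^\mu_\nu={\rm diag}(B,A,A,A)$ with
$B=A+\dot H/A$. Equation~(\ref{rho}) is then the known Friedmann equation
\cite{CDcos,Davis,GW}.

\subsection{Propagation speeds and the maximal density}

Put $c=B/A$ and $g=8\alpha A^2/Z$. In a local orthonormal frame, the matrix
$\Theta K/Z$ on $W$ has the eigenvalues $Ap^2$, $Ap^2$ and
$A(c\,q^2-\omega^2)$. Equations~(\ref{N}) and (\ref{Q}) give
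\begin{equation}
N=A^3(c\,q^2-\omega^2),\qquad
Q=3(1+g)Z^2A^2\,(c\,q^2-\omega^2)(c_S^2q^2-\omega^2).
\end{equation}
The two tensor polarizations and the bending mode have the squared speeds
\begin{equation}
c_T^2=c=\frac{k^2+\ddot a/a}{k^2+H^2},\qquad
c_S^2=1+\frac{(1-c)(1-g)}{3(1+g)} .\label{speeds}
\end{equation}
Both equal one on flat and de Sitter branes. This is why the effect we now
describe does not appear on those backgrounds.

Subtracting Eq.~(\ref{press}) from Eq.~(\ref{rho}) gives
$\frac12\kappa^2(\rho+P)=(A-B)(Z+8\alpha A^2)$. The null energy condition is
thus $B\le A$. For $0<B\le A$ we have
\begin{equation}
D(A,A,B)=ZB(4A-B)+8\alpha A^2B(2A+B)>0 .
\end{equation}
By Theorem~2, such a brane is stable if and only if $B>0$. Using
Eq.~(\ref{press}), we can write this in two equivalent ways:
\begin{equation}
\frac{\ddot a}a>-k^2\quad\Longleftrightarrow\quad
P<\sigma-\frac{4Z}{\kappa^2}\sqrt{k^2+H^2}.\label{bound}
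\end{equation}

Let $P=w\rho$ with $w\ge0$, and put $x=A/k$. Eliminating $\rho$ with
Eq.~(\ref{rho}), the condition becomes
\begin{equation}
(1-\bar\alpha)\big[(2+3w)x-3(1+w)\big]+2\bar\alpha\big[wx^3-(1+w)\big]<0 .
\label{cubic}
\end{equation}
The left side is negative at $x=1$ and increases without bound. There is
therefore a unique critical density $\rho_c$, and the brane is stable exactly
for $0\le\rho<\rho_c$.

At the critical point $\sigma-w\rho_c=4ZA/\kappa^2$. By Eq.~(\ref{rho}), this
quantity lies strictly between $0$ and $\frac23(\sigma+\rho_c)$. For $w>0$ we
obtain
\begin{equation}
\frac{\sigma}{2+3w}<\rho_c<\frac\sigma w .
\end{equation}
The two ends are approached as $\bar\alpha\to0$ and $\bar\alpha\to1$. The
critical value of $x$ lies between the zeros of the two brackets in
Eq.~(\ref{cubic}). For radiation these are $4/3$ and $4^{1/3}$, so that for
every allowed coupling
\begin{equation}
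\frac\sigma3<\rho_c<3\sigma,\qquad
\frac{\sqrt7}3<\frac{H_c}k<\sqrt{4^{2/3}-1}\simeq1.23 .\label{rad}
\end{equation}
A stable radiation era never reaches $H\gg k$. In the Gauss-Bonnet regime,
where the cubic term dominates Eq.~(\ref{rho}), one finds $c_T^2\to-w$.

\subsection{The exact tensor Green's function}

We now establish the instability without freezing coefficients or neglecting
the bulk. Take a transverse traceless perturbation
$\chi(\tau,z)\,\epsilon_{ij}e^{i{\bf q}\cdot{\bf x}}$ of the spatial metric,
where $q$ is now the comoving wave number. Such a perturbation does not
couple to a perfect fluid. In the bulk, $\psi=z^{-3/2}\chi$ obeys
\begin{equation}
(\partial_\tau^2-\partial_z^2+U)\psi=0,\qquad U=q^2+\frac{15}{4z^2}.
\label{wave}
\end{equation}
Let $f(t)$ be the value of $\chi$ on the brane, and let
$T^i_j=\Pi(t)\,\epsilon^i_je^{i{\bf q}\cdot{\bf x}}$ be an external stress.
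Appendix~B derives the exact boundary condition
\begin{equation}
4\alpha\left[\frac1{a^3}\frac d{dt}\big(a^3A\dot f\big)+B\frac{q^2}{a^2}f\right]
+Z\,\partial_n\chi=\kappa^2\Pi .\label{bc}
\end{equation}
The retarded Green's function is the response to an impulse at $t=t_0$. We
normalize it by $f(t_0)=0$ and $\dot f(t_0+)=1$.

\medskip\noindent{\bf Theorem 3.} \emph{Let $a(t)$ be smooth on $[t_0,t_1]$,
and put $\|f\|=(\dot f^2+q^2f^2)^{1/2}$. There are positive constants $C$ and
$q_0$, independent of $q$, such that the following holds for $q\ge q_0$ and
$t_0<t\le t_1$. If $B>0$ on $[t_0,t_1]$, then $\|f\|\le C$. If $B<0$ on
$[t_0,t_1]$, then}
\begin{equation}
C^{-1}e^{qI(t)}\le\|f\|\le C\,e^{qI(t)},\qquad
I(t)=\int_{t_0}^t\frac{\sqrt{-c_T^2}}{a}\,dt' .\label{growth}
\end{equation}

\noindent\emph{Proof.} The solution is supported in the wedge between the
brane and the light ray $z=z_f(\tau)$ sent into the bulk at $t_0$. Put
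$v=(\partial_\tau+\partial_z)\psi$. Both $\psi$ and $v$ vanish on this ray,
and $(\partial_\tau-\partial_z)v=-U\psi$. From Eq.~(\ref{un}),
\begin{equation}
\partial_n\chi=\dot f-z_b(A-H)\Big(z_b^{3/2}v+\frac{3f}{2z_b}\Big).\label{dn}
\end{equation}
Integrate the equation for $v$ from the ray, the equation for $\psi$ from the
brane, and Eq.~(\ref{bc}) from $t_0$. This gives a linear Volterra system with
smooth coefficients on a compact region. It has a unique solution by
iteration, and the solution is smooth inside the wedge up to its boundary.

We first bound the effect of the bulk. Equation~(\ref{wave}) implies
\begin{equation}
(\partial_\tau-\partial_z)v^2+(\partial_\tau+\partial_z)(U\psi^2)
=\frac{dU}{dz}\,\psi^2\le0 .
\end{equation}
Since $dz_b/d\tau=-H/A$, it follows that
\begin{equation}
\frac d{d\tau}\int_{z_b}^{z_f}(v^2+U\psi^2)\,dz\le
\Big[-\Big(1-\frac HA\Big)v^2+\Big(1+\frac HA\Big)U\psi^2\Big]_{z=z_b}.
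\end{equation}
The integral on the left is nonnegative and vanishes initially. Also $|H|/A$
is bounded away from one on the interval. Integrating in time and using
Eq.~(\ref{dn}), we obtain
\begin{equation}
\int_{t_0}^t(\partial_n\chi)^2dt'\le C\int_{t_0}^t\|f\|^2dt' .\label{hidden}
\end{equation}
Here and below $C$ denotes constants independent of $q\ge1$.

Let $s=q\sqrt{|c|}/a$. The ratios $s/q$, $q/s$ and $\dot s/s$ are bounded
independently of $q$. For $t>t_0$, Eq.~(\ref{bc}) reads
\begin{equation}
\ddot f+{\rm sgn}(c)\,s^2f=r,\qquad
r=-\Big(3H+\frac{\dot A}A\Big)\dot f-\frac{Z}{4\alpha A}\,\partial_n\chi .
\end{equation}
By Eq.~(\ref{hidden}), $\int r^2\le C\int\|f\|^2$. If $c>0$, the quantity
${\cal E}=\dot f^2+s^2f^2$ satisfies
$\dot{\cal E}=2\dot fr+2s\dot sf^2$. Hence ${\cal E}\le1+C\int{\cal E}$, and
Gronwall's inequality gives the first claim.

If $c<0$, put $u_\pm=\dot f\pm sf$ and $\Sigma=u_+^2+u_-^2$. Then
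$u_\pm(t_0)=1$, $\Sigma$ is comparable to $\|f\|^2$, and
\begin{equation}
\dot u_\pm=\pm su_\pm+r_\pm,\qquad r_\pm=r\pm\dot sf,\qquad
\int_{t_0}^t|u_\pm r_\pm|\,dt'\le C\int_{t_0}^t\Sigma\,dt' .
\end{equation}
It follows that $\Sigma\le2+\int(2s+C)\Sigma$. Since $\int s=qI$, Gronwall's
inequality gives the upper bound. For the lower bound we integrate the
derivative of $u_+^2-\frac12u_-^2$:
\begin{equation}
u_+^2-\tfrac12u_-^2\ge\tfrac12+\int_{t_0}^t\big[(2s-C)u_+^2+(s-C)u_-^2\big]dt' .
\end{equation}
Choose $q_0$ so that $s>C$. Then $u_+^2\ge\frac12+\int(2s-C)u_+^2$ with a
positive kernel. Therefore $u_+^2\ge\frac12\exp\int(2s-C)$, which is the
lower bound. $\square$

\medskip
Suppose $B<0$, and apply an impulse whose spatial Fourier transform decays
like $e^{-\sqrt q}$. Its profile lies in every Sobolev space. By
Eq.~(\ref{growth}), the response $(f,\dot f)$ lies in no Sobolev space at any
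later time in the interval. The linearized problem is thus ill-posed in the
sense of Hadamard. The threshold is exactly that of Eq.~(\ref{bound}), and
the growth rate is exactly the one predicted by Eq.~(\ref{speeds}).

\section{Bending of light and static stars}

Consider a mass $m$ at rest in the cosmic fluid of a stable brane, at
distances short enough for Sec.~III to apply. Write $h_{00}=-2\Phi$ and
$h_{ij}=-2\Psi\delta_{ij}$ in a local inertial frame. By Eq.~(\ref{Eform}),
the $00$ and transverse components of Eq.~(\ref{sys1}) and Eq.~(\ref{sys2})
are
\begin{equation}
q^2(Z\xi-8\alpha A\Psi)=\tfrac12\kappa^2m,\qquad
Z\xi=4\alpha(B\Psi-A\Phi),\qquad
\Phi-2\Psi=(B+2A)\xi .
\end{equation}
In position space their solution is
\begin{equation}
\Phi=-\frac{\kappa^2m}{64\pi\alpha A\,r}\;\frac{4+gc(2+c)}{4-c+g(2+c)},\qquad
\frac\Psi\Phi=\frac{2+g(2+c)}{4+gc(2+c)} .\label{ppn}
\end{equation}
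The deflection of light is $\frac12(1+\Psi/\Phi)$ times that of Einstein
gravity with the same Newtonian potential.

On the flat brane Eq.~(\ref{ppn}) gives
$\Psi/\Phi=(1+2\bar\alpha)/(2+\bar\alpha)$, in agreement with
Refs.~\cite{DS,KM}. For $g\to\infty$ it gives $\Phi=(1+\dot H/H^2)\Psi$, the
high energy relation of Ref.~\cite{KM}. Equation~(\ref{ppn}) covers all
intermediate densities.

A star generates a Weyl tensor in the bulk, and this tensor is not known in
closed form. Theorem~1 nevertheless gives a bound that does not depend on it.

\medskip\noindent{\bf Corollary.} \emph{Consider a smooth static solution with
connected spatial sections that approaches the flat RS brane at large
distances. If it is stable everywhere in the static frame, then every
principal pressure is less than $\sigma$ at every point.}

\medskip\noindent\emph{Proof.} Contract Eq.~(\ref{junc}) with $p_\mu p^\nu$
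and use Eq.~(\ref{gauss}). This gives the identity
\begin{equation}
\Theta\cdot K+8\alpha N=\frac{\kappa^2}2\big(\sigma p^2-S^{\mu\nu}p_\mu p_\nu\big).
\label{ident}
\end{equation}
Take $p=(0,{\bf q})$. By time reflection, $\Theta$ and $\mathsf K$ each split
into a time block and a $2\times2$ spatial block. The spatial block of
$\mathsf K$ is positive definite by Theorem~1. Hence $\Theta\mathsf K$ has
real eigenvalues $m_i$. If $\Theta\cdot K=0$, then $Q=-2\sum m_i^2\le0$,
contrary to Theorem~1.

It follows that $\Theta\cdot K$ has a fixed sign on the connected set of pairs
$({\bf x},{\bf q}\ne0)$. At large distances it tends to $3Zkq^2>0$. Since also
$\alpha N({\bf q})>0$, Eq.~(\ref{ident}) gives $S^{ij}q_iq_j<\sigma q^2$.
$\square$

\section{Conclusion}

We have extended the exchange amplitude and the ghost-free condition of the
Gauss-Bonnet brane from maximally symmetric vacua to the short-distance
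regime of arbitrary backgrounds. The vacuum condition on the sign of $\alpha$
becomes the requirement that $\alpha K_{\mu\nu}$ be a Lorentzian metric,
together with the positivity of one quartic form. On an expanding brane
obeying the null energy condition, this means that the deceleration
$-\ddot a/a$ must stay below $k^2$. Beyond that point the exact linearized
tensor problem is ill-posed. For every coupling $0<4\alpha k^2<1$, a radiation
era becomes ill-posed before its density reaches $3\sigma$.

Theorems~1 and 2 concern the leading order at short distances. They do not
exclude instabilities of long wavelength or instabilities of the bulk, and we
have not proved nonlinear well-posedness in the stable region. Theorem~3 is
exact at linear order and covers the tensor sector, which suffices for the
ill-posedness.

As in Ref.~\cite{KL}, we have taken the EGB equations as an exact classical
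theory. If $\alpha$ is instead the first term of an expansion with cutoff
$\alpha^{-1/2}$, and $\alpha A^2\ll1$, the Gauss-Bonnet terms in
Eq.~(\ref{bc}) dominate only above the cutoff. The growth is then not a
prediction of the effective theory. That interpretation, however, also
excludes the regime $H^2\propto\rho^{2/3}$. On neither interpretation can
this model support a radiation era in that regime.

\appendix

\section{Extension into the bulk}

Let $y$ be the distance from the brane into the bulk. We take
$p^2\notin(-\infty,0]$, which includes every mode with ${\rm Im}\,\omega>0$
and real ${\bf q}$. For $j=0$, Eq.~(\ref{sys2}) says that
$\hat h=h-2\xi K$ obeys $\Theta\cdot\hat h=0$. Modulo diffeomorphisms of the
brane, such data form a five-dimensional space. We must show that they are
boundary values of decaying solutions of the frozen bulk equations.

If the Weyl tensor vanishes at $x_0$, the frozen equations are the linearized
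Einstein equations in flat space. By Eq.~(\ref{thetaads}), $\hat h$ is
transverse and traceless up to a gauge term. It extends as
$\hat h\,e^{-\sqrt{p^2}\,y}$. For real timelike $p$, the limit from
${\rm Im}\,\omega>0$ is an outgoing wave.

Now fix the direction of $p$ and let $\alpha$ times the Weyl tensor be small.
In the gauge $\delta g_{yy}=\delta g_{y\mu}=0$, the $\mu\nu$ equations form a
regular second-order system in $y$ with constant coefficients. On its
solutions, the Bianchi identities make the $y\mu$ constraints independent of
$y$. When these vanish, the $yy$ constraint is also independent of $y$. All
constraints therefore hold on decaying solutions.

At zero Weyl tensor, the decaying solutions are exactly the five transverse
traceless ones. Their exponent $-\sqrt{p^2}$ is separated from the other
exponents of the system. The corresponding spectral subspace thus depends
continuously on the Weyl tensor, remains five-dimensional, and consists of
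decaying solutions. Taking boundary values maps it into the five-dimensional
space of data with $\Theta\cdot\hat h=0$. This map is invertible at zero Weyl
tensor, and hence also when the Weyl tensor is sufficiently small.

\section{Metric expansions for the tensor modes}

A tensor perturbation does not displace the brane, and
$\delta K^i_j=\frac12\partial_n\chi\,\epsilon^i_j$. We suppress the factor
$\epsilon^i_je^{i{\bf q}\cdot{\bf x}}$ below. Since $\delta K^i_j$ is
traceless, the first term of Eq.~(\ref{linj}) is $-\frac12Z\partial_n\chi$.

In the second term we write
$K^d_a=A\delta^d_a+(B-A)\delta^d_0\delta^0_a$. The part proportional to $A$
involves
\begin{equation}
\delta^{ibc}_{jef}\,\delta R^{ef}{}_{bc}=-4\,\delta G^i_j
=-2\Big(\ddot f+3H\dot f+\frac{q^2}{a^2}f\Big).
\end{equation}
The part proportional to $B-A$ involves only spatial indices. The slices of
constant $t$ have extrinsic curvature
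$H\delta^i_j+\frac12\dot f\epsilon^i_j$ within the brane. Their Gauss equation
gives
\begin{equation}
\delta^{ikl}_{jmn}\,\delta R^{mn}{}_{kl}
=-4\,\delta\,{}^{(3)}G^i_j-2H\dot f
=-2\Big(\frac{q^2}{a^2}f+H\dot f\Big).
\end{equation}
Adding the contributions, Eq.~(\ref{linj}) becomes
\begin{equation}
\frac Z2\,\partial_n\chi
+2\alpha\Big[A\ddot f+(2A+B)H\dot f+B\frac{q^2}{a^2}f\Big]
=\frac{\kappa^2}2\,\Pi .
\end{equation}
Since $\dot A=H(B-A)$, this is Eq.~(\ref{bc}). For $H=0$ it reduces to the
boundary condition of the flat brane \cite{DS,CD}.

\end{document}
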